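\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{THM}{Theorem}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\cL{{\mathcal L}}
\def\AP{{\mathbf{AP}}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On rich lines in high dimensional sets:\\ a short proof of the Dvir--Gopi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvir and Gopi showed that if $n$ points in $\C^d$ span many more than $n^2/r^d$ lines with at least $r$ points each, then some hyperplane contains many of the points. We give a short, self-contained proof of their theorem, including the stated dependence of the constants on $d$. The same proof lowers the threshold to the optimal order $n^2/r^{d+1}$, which was known over $\R$, and over $\C$ with a loss of $n^\eps$. For $d=2$ it gives the complex Szemer\'edi--Trotter theorem.

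We remove disjoint bases from the Veronese image of the point set for as long as possible. The points that remain lie on a hypersurface of low degree. The removed vectors can be rescaled so that their inner products are small on average, whereas each rich line outside the hypersurface forces large inner products. Neither design matrices nor polynomial partitioning is needed.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge 1$ points. A line is {\em $r$-rich} if it contains at least $r$ points of $V$, and $\cL_r(V)$ is the set of such lines. In the plane, the Szemer\'edi--Trotter theorem says that $|\cL_r(V)|=O(n^2/r^3+n/r)$. It holds both over $\R$ \cite{ST83} and over $\C$ \cite{Toth,Zahl15}. In $\C^d$ one expects far fewer rich lines, unless many of the points lie in a flat of lower dimension. The main theorem of Dvir and Gopi makes this precise.

\begin{thm}[{\cite[Theorem 1]{DG15}}]\label{thm-DG}
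For each $d\ge1$ there are $C_d,C_d'>0$ with the following property. If $V\subset\C^d$ has $n$ points, $r\ge2$ is an integer, $\alpha\ge1$, and
$$|\cL_r(V)|\ge C_d\,\alpha\,\frac{n^2}{r^d},$$
then some hyperplane contains at least $C_d'\,\alpha\, n/r^{d-2}$ points of $V$. The constants may be chosen of the form $C_d=d^{cd}$ and $C'_d=d^{c'd}$, with $c,c'>0$ absolute.
\end{thm}

We give a simpler proof of Theorem~\ref{thm-DG}, with $c=4$ and $c'=2$. It uses only elementary linear algebra, including Hadamard's inequality, and the bound on the number of roots of a polynomial in one variable. At no extra cost it gives the following stronger statement.

\begin{THM}\label{thm-main}
Let $d,r\ge2$ be integers, let $V\subset\C^d$ have $n$ points, and let $s$ be the largest number of points of $V$ in a hyperplane. Then
$$|\cL_r(V)|\le 3^{d+1}d!\,\frac{n^2}{r^{d+1}}+\frac{3ns}{r^2}.$$
\end{THM}

Theorem~\ref{thm-DG} corresponds to a bound of this shape with $r^d$ in place of $r^{d+1}$. The exponent $d+1$ is best possible, as the $d$-dimensional grid shows (see \cite{DG15}). Dvir and Gopi also made a finer conjecture, which asks for a heavy flat of the appropriate dimension. We do not prove that conjecture.

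\paragraph*{Counting arithmetic progressions}
Let $\AP_r(V)$ be the number of sets $\{y,y+x,\ldots,y+(r-1)x\}\subset V$ with $x\ne0$. The second theorem of \cite{DG15} says that, for $0<\eps<1$, if $\AP_r(V)$ is much larger than $n^2/r^{d-\eps}$, then $s=\Omega_{d,\eps}(n/r^{2d/\eps-1})$. The factor of $r$ gained in Theorem~\ref{thm-main} leads to the following bound, which implies theirs and needs no Cartesian powers of $V$.

\begin{THM}\label{thm-ap}
Let $d\ge1$ and $r\ge2$, and let $V,n,s$ be as in Theorem~\ref{thm-main}. Then
$$\AP_r(V)\le 3^{d+2}(d+1)!\,\frac{n^2}{r^d}+\frac{3ns}{2}.$$
\end{THM}

\subsection{Related Work}

The proof in \cite{DG15} is the only earlier one we know that gives Theorem~\ref{thm-DG} in full. It builds a design matrix from the linear dependencies among Veronese images of collinear points, and applies the rank bound of Dvir, Saraf and Wigderson \cite{DSW14a}, which in turn rests on matrix scaling. To make the rank bound effective, the incidence graph is first regularized by two rounds of pruning and a dyadic pigeonhole argument. We keep two ideas from that proof: the Veronese embedding, and the passage from a hypersurface of low degree to a hyperplane. The design matrix, its rank bound and all of the regularization are dropped.

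Hablicsek and Scherr \cite{HS16} reached the threshold $n^2/r^{d+1}$ in $\R^d$ using the polynomial partitioning theorem of \cite{GK15}. Zahl \cite{Zahl16} adapted their method to $\C^d$ with the threshold $n^{2+\eps}/r^{d+1}$, which recovers the conclusion of Theorem~\ref{thm-DG} when $r$ is at least a fixed power of $n$. Theorem~\ref{thm-main} removes the $\eps$. Our count parallels the one in \cite{HS16}, with squared inner products playing the role of pairs of points in a common cell. Recently Lewko \cite{Lew26} found an elementary algebraic proof of the planar theorem over arbitrary fields, with an extra term in positive characteristic (see also \cite{MX26}). A three dimensional bound building on his method appears in \cite{PSTX26}. The argument below is of a different kind.

The closest work in technique is that of de Borbon and Panov \cite{dBP26} and of Kroeker and Lund \cite{KL26}. Both put a family of vectors in (nearly) isotropic position, and compare the sum of all squared inner products with the contributions of the subfamilies of rank two. This is the degree one case of the comparison we make in Lemma~\ref{lem-findpoly}. Isotropic position was used earlier to turn local dependencies into correlations in \cite{DSW14b}. What we add is to make this comparison for Veronese vectors of degree about $r/3$, and to let one greedy choice of bases supply both the rescaling and the hypersurface. The lemmas of Section~\ref{sec-prelim} are versions of known facts. We credit each where it is stated, and prove all of them.

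\subsection{Overview of the proof}

Take $D\approx r/3$ and map $V$ into $\C^N$ by the monomials of degree at most $D$, so that $N$ has order $r^d$. Remove disjoint bases of $\C^N$ from the image until the rest fails to span. The remaining points are then zeros of a non-zero polynomial $f$ of degree at most $D$, and there are two kinds of rich lines.

A rich line on which $f$ does not vanish contains at least $2r/3$ removed points. Their images span only about $r/3$ dimensions. So however we turn the images into unit vectors, the squared inner products between distinct points of the line add up to at least $2r/3$. But a union of bases can be normalized so that {\em all} its squared inner products add up to at most $2n^2/N$. Hence there are $O_d(n^2/r^{d+1})$ lines of this kind.

A rich line on which $f$ vanishes lies, at most of its points $p$, in a hyperplane that depends only on $p$. That hyperplane has room for at most $s/(r-1)$ rich lines through $p$. Hence there are $O(ns/r^2)$ lines of this kind.

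\subsection{Organization}

Section~\ref{sec-prelim} proves the facts we need about vectors and polynomials. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}, where we also deduce Theorem~\ref{thm-DG}. Section~\ref{sec-ap} treats arithmetic progressions.

\section{Preliminaries}\label{sec-prelim}

Lines and hyperplanes are complex and affine. The standard Hermitian inner product and norm on $\C^N$ are written $\ip{\cdot}{\cdot}$ and $\|\cdot\|$. A polynomial {\em vanishes on} a set if it is zero at every point of the set.

\subsection{Inner products of unit vectors}

The first lemma is a weak form of the radial isotropy theorem of Barthe \cite{Bar98} and Forster \cite{For02}. Since we can afford to lose a factor of two, it suffices to rescale in a single direction, a device familiar from algorithms such as \cite{DV08}.

\begin{lem}\label{lem-scale}
Let $(w_p)_{p\in U}$ be vectors in $\C^N$. Suppose that $U=B_1\sqcup\cdots\sqcup B_K$, where each $(w_p)_{p\in B_j}$ is a basis of $\C^N$. Then there is an invertible linear map $T$ for which the unit vectors $u_p=Tw_p/\|Tw_p\|$ satisfy
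$$\sum_{p\in U}|\ip{u_p}{x}|^2\le 2K\qquad\text{for every unit vector }x\in\C^N.$$
\end{lem}
\begin{proof}
We may assume $K\ge1$. For invertible $T$, with $u_p$ as in the statement, put
$$\Phi(T)=\prod_{j=1}^K\big|\det (u_p)_{p\in B_j}\big|^2.$$
By Hadamard's inequality $0<\Phi(T)\le1$. So we can fix $T$ with $\Phi(T)>\frac2e\sup\Phi$.

Given a unit vector $x$, let $S$ be the linear map that multiplies $x$ by $1/\sqrt2$ and is the identity on $x^\perp$. Then $|\det S|^2=\frac12$ and $\|Su_p\|^2=1-\frac12|\ip{u_p}{x}|^2$. Replacing $T$ by $ST$ replaces $u_p$ by $Su_p/\|Su_p\|$. Since $1-t\le e^{-t}$,
$$\frac{\Phi(ST)}{\Phi(T)}=2^{-K}\prod_{p\in U}\|Su_p\|^{-2}\ge 2^{-K}\exp\Big(\frac12\sum_{p\in U}|\ip{u_p}{x}|^2\Big).$$
If the sum exceeded $2K$, this ratio would exceed $(e/2)^K\ge e/2$, giving $\Phi(ST)>\sup\Phi$.
\end{proof}

In the other direction we use a case of the Welch bound \cite{Wel74}.

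\begin{lem}\label{lem-welch}
Let $u_1,\ldots,u_k$ be unit vectors in a subspace of dimension at most $m$, where $k\ge2m$. Then $\sum_{i\ne j}|\ip{u_i}{u_j}|^2\ge k$, the sum being over ordered pairs.
\end{lem}
\begin{proof}
The Gram matrix of the vectors is Hermitian, has trace $k$, and has at most $m$ non-zero eigenvalues $\lambda_a$. By Cauchy--Schwarz,
$$\sum_{i,j}|\ip{u_i}{u_j}|^2=\sum_a\lambda_a^2\ge \frac{k^2}{m}\ge2k.$$
The terms with $i=j$ contribute exactly $k$.
\end{proof}

\subsection{The Veronese embedding}

For an integer $D\ge0$ let $N=\binom{D+d}{d}$, and let $\phi:\C^d\to\C^N$ be the map whose coordinates are the monomials of degree at most $D$.

\begin{claim}\label{cla-veronese}
(a) If $W\subset\C^d$ and $\phi(W)$ does not span $\C^N$, then a non-zero polynomial of degree at most $D$ vanishes on $W$. (b) If $\ell$ is a line, then the span of $\phi(\ell)$ has dimension at most $D+1$.
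\end{claim}
\begin{proof}
For (a), compose $\phi$ with a non-zero linear functional that vanishes on $\phi(W)$. For (b), write $\ell=\{a+tb: t\in\C\}$ and expand $\phi(a+tb)=c_0+tc_1+\cdots+t^Dc_D$ with $c_i\in\C^N$.
\end{proof}

\subsection{Lines in a hypersurface}

The next lemma is a form of the differentiation argument used for the joints problem \cite{GK10,KSS10,Qui10} and in \cite{DG15}. Sorting the points along a chain of derivatives, much as one sorts them into smooth strata in \cite{SoTa12}, avoids any pruning.

\begin{lem}\label{lem-tangent}
Let $f\in\C[x_1,\ldots,x_d]$ be non-zero, of degree at most $D$. To each zero $p$ of $f$ one can attach a hyperplane $H_p$ so that the following holds. If $f$ vanishes on a line $\ell$, then $\ell\subset H_p$ for all but at most $D$ points $p\in\ell$.
\end{lem}
\begin{proof}
Put $f_0=f$. As long as $f_i$ is not constant, let $f_{i+1}$ be one of its non-zero first order partial derivatives. The sequence ends with a non-zero constant. For a zero $p$ of $f$, let $i\ge1$ be the least index with $f_i(p)\ne0$. Then $\nabla f_{i-1}(p)\ne0$, so
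$$H_p=\Big\{p+v \;:\; \sum_{a=1}^d v_a\,\partial_a f_{i-1}(p)=0\Big\}$$
is a hyperplane.

Suppose $f$ vanishes on $\ell$, and let $j\ge1$ be the least index such that $f_j$ does not vanish on $\ell$. All but at most $D$ points $p\in\ell$ have $f_j(p)\ne0$, and for these points $i=j$. Since $f_{j-1}$ vanishes on $\ell$, its derivative at $p$ in the direction of $\ell$ is zero. That is, $\ell\subset H_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

We first show that one polynomial of low degree accounts for all but a few of the rich lines. The point set is arbitrary.

\begin{lem}\label{lem-findpoly}
Let $V\subset\C^d$ have $n$ points, let $D\ge0$ and $r\ge3D+2$ be integers, and put $N=\binom{D+d}{d}$. Then some non-zero polynomial $f$ of degree at most $D$ vanishes on all but at most
$$\frac{2n^2}{(r-D)N}$$
of the lines in $\cL_r(V)$.
\end{lem}
\begin{proof}
Choose a maximal collection $B_1,\ldots,B_K$ of disjoint $N$-element subsets of $V$, each mapped by $\phi$ onto a basis of $\C^N$. (Possibly $K=0$.) Let $U$ be their union, so that $|U|=KN\le n$. By maximality, $\phi(V\setminus U)$ does not span $\C^N$. So Claim~\ref{cla-veronese}(a) gives a non-zero $f$ of degree at most $D$ that vanishes on $V\setminus U$.

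Apply Lemma~\ref{lem-scale} to the vectors $w_p=\phi(p)$, $p\in U$. Taking $x=u_{p'}$ and summing over $p'\in U$ gives
\begin{equation}\label{eq-upper}
\sum_{p,p'\in U}|\ip{u_p}{u_{p'}}|^2\le 2K|U|\le\frac{2n^2}{N}.
\end{equation}

Now let $\ell$ be an $r$-rich line on which $f$ does not vanish. It contains at most $D$ zeros of $f$, and hence at least $r-D\ge2(D+1)$ points of $U$. The vectors $u_p$ with $p\in\ell\cap U$ lie in the span of $T\phi(\ell)$, which has dimension at most $D+1$ by Claim~\ref{cla-veronese}(b). By Lemma~\ref{lem-welch},
\begin{equation}\label{eq-lower}
\sum_{\substack{p,p'\in \ell\cap U\\ p\ne p'}}|\ip{u_p}{u_{p'}}|^2\ge r-D.
\end{equation}
Two distinct points lie on only one line, so the sums \eqref{eq-lower} for different lines use disjoint sets of terms of \eqref{eq-upper}. There are therefore at most $2n^2/((r-D)N)$ such lines.
\end{proof}

\begin{rem}
With $D=\lfloor (r-2)/4\rfloor$, the lemma places all but $O_d(n^2/r^{d+1})$ of the $r$-rich lines in the zero set of a non-zero polynomial of degree at most $r/4$. This answers the complex case of the question asked in \cite[Section 2]{HS16}.
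\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Write $\cL=\cL_r(V)$. Let $q$ be the largest number of lines of $\cL$ that pass through a common point of $V$ and lie in a common hyperplane. Put $D=\lfloor(r-2)/3\rfloor$, take $f$ from Lemma~\ref{lem-findpoly}, and take the hyperplanes $H_p$ from Lemma~\ref{lem-tangent}.

If $f$ vanishes on $\ell\in\cL$, then $p\in\ell\subset H_p$ for at least $r-D$ points $p\in V$. A given $p$ arises in this way from at most $q$ lines. So $f$ vanishes on at most $nq/(r-D)$ lines of $\cL$, and altogether
$$|\cL|\le\frac{1}{r-D}\Big(\frac{2n^2}{N}+nq\Big).$$
We have $r-D\ge2r/3$ and $D\ge(r-4)/3$. The latter gives $(D+1)(D+2)\ge(r-1)(r+2)/9\ge r^2/9$, and so $d!\,N=(D+1)\cdots(D+d)\ge(r/3)^d$. Hence
\begin{equation}\label{eq-q}
|\cL|\le 3^{d+1}d!\,\frac{n^2}{r^{d+1}}+\frac{3nq}{2r}.
\end{equation}
Finally, $q$ rich lines through one point contain at least $q(r-1)$ other points of $V$. Thus $q\le s/(r-1)\le 2s/r$, and the theorem follows.
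\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-DG}]
Take $C_d=d^{4d}$ and $C_d'=d^{2d}$. For $d=1$ the hypothesis never holds: there is only one line, and if it is $r$-rich then $n^2/r\ge2$.

For $d\ge2$ we have $3^{d+1}d!\le 8^dd^d\le C_d$. As $r\ge2$ and $\alpha\ge1$, the first term in Theorem~\ref{thm-main} is at most $\frac12C_d\alpha n^2/r^d$. The hypothesis then forces $3ns/r^2\ge\frac12C_d\alpha n^2/r^d$, so
\[
s\ge\frac{C_d}{6}\cdot\frac{\alpha n}{r^{d-2}}\ge C_d'\,\frac{\alpha n}{r^{d-2}}.\qedhere
\]
\end{proof}

\begin{rem}\label{rem-subfamily}
The proof of \eqref{eq-q} applies unchanged to any subset $\cL\subset\cL_r(V)$, with $q$ defined from that subset. Also, when $d=2$ a hyperplane is a single line, so $q\le1$. In this case \eqref{eq-q} is the complex Szemer\'edi--Trotter theorem, in the form $|\cL_r(V)|\le 54n^2/r^3+3n/(2r)$.
\end{rem}

\section{Proof of Theorem~\ref{thm-ap}}\label{sec-ap}

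We turn progressions into lines as in \cite{DG15}. Let $V'=\{0,1,\ldots,r-1\}\times V\subset\C^{d+1}$, a set of $rn$ points. Write each progression in $V$ in one fixed way as $\{y,y+x,\ldots,y+(r-1)x\}$, and associate with it the line $\{(t,y+tx):t\in\C\}$. These lines are distinct, so they form a set $\cL\subset\cL_r(V')$ of size $\AP_r(V)$.

Consider a non-empty set of lines of $\cL$ that pass through a point $(i,v)\in V'$ and lie in a hyperplane $H\subset\C^{d+1}$. Fix $j\in\{0,\ldots,r-1\}$ with $j\ne i$. The lines meet the slice $\{j\}\times\C^d$ in distinct points of $\{j\}\times V$, all of which lie in $H$. Since $H$ meets the slice and also contains the point $(i,v)$ outside it, their intersection is a hyperplane of the slice. So there are at most $s$ such lines, that is, $q\le s$.

By Remark~\ref{rem-subfamily} we may apply \eqref{eq-q} to $V'$ and $\cL$ in dimension $d+1$. This gives
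$$\AP_r(V)\le 3^{d+2}(d+1)!\,\frac{(rn)^2}{r^{d+2}}+\frac{3(rn)s}{2r},$$
which is the stated bound. \qed

\end{document}
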